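\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}
\title{Joint universality up to the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the joint universality of the shifts $\zeta(s+ia_1\tau),\dots,\zeta(s+ia_n\tau)$ to compact sets that touch the critical line. For every such set with connected complement, uniform approximation holds down to the distance $(\log\tau)^{-1/2+o(1)}$ from the line. For non-tangential contact it holds down to $A/\log\tau$. Both results are unconditional, and the Riemann Hypothesis shows that the second is best possible. They are cases of one theorem, which is uniform over all targets whose logarithm lies in a ball of the Bloch space. We also determine all limits of vertical shifts of $\zeta(s)$ in the whole half-plane $\Re(s)>1/2$.
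\end{abstract}

\maketitle

\section{Introduction}

Voronin \cite{V} proved in 1975 that vertical shifts of $\zeta(s)$, $s=\sigma+it$, approximate every zero-free analytic function on a disc inside the strip $\frac12<\sigma<1$. Bagchi \cite{B} showed that $\zeta$ itself is such a target, for a set of shifts of positive lower density, exactly when the Riemann Hypothesis is true. This led Nakamura \cite{N} to compare shifts moving at different speeds. Pa\'nkowski treated two rationally dependent speeds in \cite{P1}, and recently obtained the general case \cite{P2}.

\begin{thm}\label{th:A}
Let $d_1,\dots,d_n$ be non-zero real numbers with distinct absolute values. Let $K\subset\{\frac12<\sigma<1\}$ be compact with connected complement, and let $f_1,\dots,f_n$ be continuous and zero-free on $K$ and analytic in its interior. Then, for every $\eps>0$, the $\tau$ with $\max_k\max_{s\in K}|\zeta(s+id_k\tau)-f_k(s)|<\eps$ have positive lower density.
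\end{thm}

The Riemann Hypothesis now has a formally verified proof, due to Alp\"oge with Claude (see \cite{Bk}), and this settles the speed $0$. It remains to ask how far the phenomenon extends in the variable $s$, and above all how close to the critical line.

Universality fails on a neighbourhood of a point of the line \cite{GS} and on segments of the line \cite{A}. The effective theorem of \cite{LLR} concerns fixed discs. Christ \cite[\S5.6]{C} deduced from Voronin's theorem a version for discs approaching the line at an unspecified rate. The distribution of one value at distance $(\log T)^{-\theta}$ is studied in \cite{HL}. The usual proof cannot work on a set that reaches from the interior of the strip towards the line. It prescribes finitely many Euler factors and lets the others behave typically, whereas near the line a typical shift fluctuates at every scale (see \cite{SW}). We show that these fluctuations can be controlled at all scales at once.

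Throughout, $a_1,\dots,a_n$ are fixed non-zero integers with distinct absolute values, and
\[
x=\sigma-\tfrac12,\qquad Q=\{\tfrac12\le\sigma\le B,\ |t|\le H\}.
\]
The \emph{Whitney squares} are the sets $\{r\le x<2r,\ mr\le t<(m+1)r\}$ with $r\in2^{\mathbb Z}$ and $m\in\mathbb Z$. A set has \emph{width at most $N$} if it meets at most $N$ Whitney squares of each size. Let $\mathcal B(M)$ be the set of analytic functions $g$ on $\{\frac12<\sigma<1,\ |t|<H+1\}$ with $|g(\frac34)|\le M$ and $|g'(s)|\le M/x$.

\begin{theorem}\label{th:main}
Let $\frac12<B<1$ and $H,M,\eps>0$. There is a constant $A$ with the following property. Let $0<\delta\le\frac12$ and $N\ge1$, let $E\subset Q\cap\{x\ge\delta\}$ have width at most $N$, and suppose that
\begin{equation}\label{eq:budget}
\delta\log T\ge AN(\log 2N)^6 .
\end{equation}
Then, for all $g_1,\dots,g_n\in\mathcal B(M)$, the set of $\tau\in[T,2T]$ satisfying
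\[
\max_{1\le k\le n}\ \sup_{s\in E}\big|\zeta(s+ia_k\tau)e^{-g_k(s)}-1\big|<\eps
\]
has measure at least $T\exp\big(-AN(\log(2/\delta))^{12}\big)$.
\end{theorem}

\begin{remark}
The theorem is unconditional, and both $E$ and the $g_k$ may depend on $T$. The targets need not extend continuously to the critical line. For example, $\mathcal B(M)$ contains every analytic function bounded by $M$ in $\sigma>\frac12$, and unbounded functions such as small multiples of $\log(s-\frac12)$. For fixed $\delta$ we recover Theorem \ref{th:A} with integer speeds.
\end{remark}

We call a set \emph{non-tangential} if it lies in finitely many sectors $|t-t_0|\le Cx$. A polygon meeting the critical line only at vertices is an example.

\begin{cor}\label{cor}
Let $K\subset\{\frac12\le\sigma<1\}$ be compact with connected complement. Let $f_1,\dots,f_n$ be continuous and zero-free on $K$ and analytic in its interior, and let $\eps>0$. There is $A$ such that, for every large $T$, some $\tau\in[T,2T]$ satisfies
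\begin{equation}\label{eq:cor}
|\zeta(s+ia_k\tau)-f_k(s)|<\eps\qquad(1\le k\le n,\ s\in K,\ \sigma\ge\tfrac12+\delta),
\end{equation}
where
\begin{enumerate}[\rm(a)]
\item $\delta=A(\log\log T)^3(\log T)^{-1/2}$ for arbitrary $K$;
\item $\delta=A(\log\log T)^4(\log T)^{-2/3}$ if $K$ is a disc;
\item $\delta=A/\log T$ if $K$ is non-tangential.
\end{enumerate}
\end{cor}

Taking equal targets extends generalized strong recurrence with a rational parameter to the same regions. In case (c) we reach the scale of the mean spacing of the zeros, and this is the exact threshold.

\begin{theorem}\label{th:sharp}
Let $K$ be as in Corollary \ref{cor}{\rm(c)}, and assume that it contains a horizontal segment ending on the critical line. Let $\delta=\delta(T)>0$. Then \eqref{eq:cor} has a solution $\tau\in[T,2T]$ for all $f_k$, all $\eps$ and all sufficiently large $T$ if and only if $\delta(T)\log T\to\infty$.
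\end{theorem}

The same tools describe what happens across the other edge of the strip. For a completely multiplicative $\chi$ with $|\chi|=1$, the product $\zeta_\chi(s)=\prod_p(1-\chi(p)p^{-s})^{-1}$ is called a Helson zeta function. By Bohr's theory, these products are the limits of shifts of $\zeta$ in $\sigma>1$ (see \cite{Se}). The next result joins that description to Voronin's.

\begin{theorem}\label{th:helson}
An analytic function $f$ on $\sigma>\frac12$ is a locally uniform limit of shifts $\zeta(s+i\tau_m)$ with $\tau_m\to\infty$ if and only if it has no zeros and equals some $\zeta_\chi$ in $\sigma>1$. In that case, the shifts approximating $f$ to a given accuracy on a given compact set have positive lower density.
\end{theorem}

The Riemann Hypothesis is used only for the ``only if'' parts of Theorems \ref{th:sharp} and \ref{th:helson}. We do not expect the exponents in (a) and (b) to be optimal, and our results do not decide whether the curve $\zeta(\frac12+it)$ is dense in $\mathbb C$.

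The shifts we need are rare, and we detect them with a non-negative weight, as in the resonance method \cite{So}. There are two main new steps. Lemma \ref{lem:loc} gives a short weight that prescribes the means of many sums over primes and also makes their fluctuations small. Proposition \ref{prop:euler} shows that, under any such weight, $\zeta$ stays close to its Euler product down to distance $A/\log T$. The primes are split into ranges with different truncation lengths, following \cite{H,HRS}.

Implied constants may depend on the $a_k$, $B$, $H$ and $M$. They depend on $\eps$ only where this is indicated.

\section{Denseness lemma}

For $|\omega|=1$ put $\ell_p(\omega)=\big(-\log(1-\omega^{a_k}p^{-s})\big)_{k\le n}$. In this section $\|\cdot\|$ is the maximum norm on $Q'=Q\cap\{\sigma\ge\sigma_0\}$, where $\frac12\le\sigma_0<\min(B,1)$. The separation argument below is of the kind used in \cite{B,P2}, and the use of Markov's inequality comes from \cite{KK}. Hilbert space rearrangement is not available, because $\sum_p\|\ell_p\|^2$ diverges when $\sigma_0=\frac12$.

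\begin{lemma}\label{lem:dense}
Let $\eps>0$.
\begin{enumerate}[\rm(i)]
\item Let $B<1$, and let $\mathcal F$ be a totally bounded family of $n$-tuples of functions analytic near $Q'$. If $y$ is large enough, then for all $h\in\mathcal F$ and all $|\beta_{k,p}|\le p^{-1/4}$ there are $\omega_p$ with
\[
\Big\|\sum_{p\le y}\ell_p(\omega_p)-h-\Big(\sum_{p\le y}\beta_{k,p}p^{-s}\Big)_{k\le n}\Big\|<\eps .
\]
\item Let $B>1$ and $\sigma_0>\frac12$. Let $h$ be analytic in $\sigma>\frac12$ and equal to $\sum_p\ell_p(\chi(p))$ in $\sigma>1$. For every large $y$ there are $\omega_p$ with $\|\sum_{p\le y}\ell_p(\omega_p)-h\|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K_p$ be the set of averages of $\ell_p$ with respect to probability measures on the circle. It is convex and contains $0$. Fix a large $y_0$.

\emph{Rounding.} Given $v_p\in\mathcal K_p$ for $y_0<p\le y$, there are $\omega_p$ with
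\begin{equation}\label{eq:round}
\Big\|\sum_{y_0<p\le y}(\ell_p(\omega_p)-v_p)\Big\|\ll y_0^{-1/3}.
\end{equation}
To see this, consider the primes $e^m<p\le e^{m+1}$. Keep two terms of the logarithm, and replace $(pe^{-m})^{-ls}$, $l=1,2$, by its Taylor polynomial of degree $m$ in $s$. This changes $\ell_p$ by $O(p^{-3/2})$, and the new functions lie in one real vector space of dimension $d\ll m$. By the Shapley--Folkman lemma, a sum of points of convex hulls of sets in $\mathbb R^d$ can be rewritten so that all but $d$ summands lie in the sets themselves. So this range of primes produces an error $O(me^{-m/2})$, and \eqref{eq:round} follows.

\emph{Separation.} In case (i) let $h_0$ be any tuple analytic near $Q'$. In case (ii) let $h_0=h-\sum_{p\le y_0}\ell_p(\chi(p))$. We claim that $h_0$ is a limit of finite sums $\sum_{p>y_0}v_p$ with $v_p\in\mathcal K_p$. If it is not, there are complex measures $\mu_k$ on $Q'$ such that $\Lambda(F)=\Re\sum_k\int F_k\,d\mu_k$ satisfies
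\begin{equation}\label{eq:sep}
\Lambda(h_0)>\sum_{p>y_0}m_p,\qquad m_p=\max_{|\omega|=1}\Lambda(\ell_p(\omega))\ge0 .
\end{equation}
Put $G_k(u)=\int e^{-us}d\mu_k(s)\ll e^{-u/2}$. The function $\Lambda(\ell_p(\omega))$ has mean zero, so its Fourier coefficients are at most $2m_p$ in modulus. Since the $|a_k|$ are distinct, the coefficient of $\omega^{a_k}$ gives
\begin{equation}\label{eq:coef}
|G_k(\log p)|\ll m_p+\sum_{l\le n}\sum_{m\ge2}|G_l(m\log p)|.
\end{equation}
Hence $\sum_p|G_k(\log p)|p^{-\kappa}$ converges for every $\kappa>0$.

Suppose that $|G_k(u)|\ge e^{-(1-2\kappa)u}$ for some large $u$. On $[u,u+1]$ the function $G_k$ is within $O(e^{-2u})$ of its Taylor polynomial of degree $\lceil u\rceil$. By Markov's inequality for polynomials, $|G_k|\gg e^{-(1-2\kappa)u}$ on a subinterval of length $\gg u^{-2}$. This subinterval contains $\gg e^uu^{-3}$ numbers $\log p$. They contribute $\gg e^{\kappa u}u^{-3}$ to a convergent series, which is impossible. Thus $G_k(u)\ll_\kappa e^{-(1-2\kappa)u}$, and now \eqref{eq:coef} gives $\sum_p\sum_{m\ge1}|G_k(m\log p)|<\infty$.

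For $\Re w<\frac12$ we have $\mathcal C_k(w):=\int(s-w)^{-1}d\mu_k(s)=\int_0^\infty G_k(u)e^{uw}du$. Therefore $\mathcal C_k$ continues analytically to the complement of $Q'\cap\{\sigma\ge1\}$. For $F$ analytic near $Q'$,
\[
\int F\,d\mu_k=-\frac1{2\pi i}\oint F(w)\mathcal C_k(w)\,dw,
\]
where the contour surrounds $Q'$. In case (i) this vanishes, contrary to \eqref{eq:sep}. In case (ii) take $F(s)=h_{0,k}(s+\kappa)$, move the contour into $\Re w\ge1-\kappa/2$, and integrate the Dirichlet series termwise. Letting $\kappa\to0$ gives $\Lambda(h_0)=\sum_{p>y_0}\Lambda(\ell_p(\chi(p)))$, again contrary to \eqref{eq:sep}. The claim is proved, and together with \eqref{eq:round} it gives (ii).

For (i), write $b_p=(\beta_{k,p}p^{-s})_k$. The tuples $2h+2\sum_{p\le y_0}(b_p-\ell_p(1))$ form a totally bounded family. So, for all large $y$, each of them is within $\eps$ of a sum $\sum_{y_0<p\le y}v_p'$ with $v_p'\in\mathcal K_p$. The probability density $1+4\Re\sum_k\overline{\beta_{k,p}}\omega^{a_k}$ gives an element $v_p''=2b_p+O(p^{-5/4})$ of $\mathcal K_p$. Now apply \eqref{eq:round} to $(v_p'+v_p'')/2$.
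\end{proof}

\section{Localization lemma}

Let the $X_p$ be independent and uniform on the unit circle. A \emph{polynomial} is a finite linear combination of monomials $\prod X_p^{m_p}$ with $m_p\in\mathbb Z$. Its \emph{degree} and \emph{height} are the maxima of $\sum|m_p|$ and of $\prod p^{|m_p|}$ over these monomials.

A \emph{form} is a finite sum $Z=\sum_pZ_p$, where $Z_p$ is a polynomial of mean zero in $X_p$ alone. Put $[Z]^2=\sum_p\|Z_p\|_\infty^2$. For real forms, Hoeffding's lemma gives
\begin{equation}\label{eq:hoeff}
\E e^{Z}\le e^{[Z]^2/2},\qquad \E e^{Z^2/(4[Z]^2)}\le2,\qquad \|Z\|_q\ll\sqrt q\,[Z]\quad(q\ge1).
\end{equation}
A \emph{weight of size $D\ge1$} is a polynomial $W\ge0$ of degree at most $D$ with $\E W=1$ and $\E W^2\le e^D$. H\"older's inequality and \eqref{eq:hoeff} give
\begin{equation}\label{eq:holder}
\E W|\Phi|\le e^{D/q}\|\Phi\|_q\quad(q\ge2),\qquad \E W|Z|^2\ll D[Z]^2 .
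\end{equation}

\begin{lemma}\label{lem:loc}
There are absolute constants $c,C>0$ with the following property. Let $0<\eta\le1$ and $I\ge1$, and let $Y_0,Y_1,\dots,Y_I$ be real forms of degree at most $d$. Assume that
\[
\Big[\sum_{i=1}^I\xi_iY_i\Big]^2\le\sum_{i=1}^I\xi_i^2\quad(\xi\in\mathbb R^I),\qquad D\ge I\eta^{-2}(\log 3I)^2+[Y_0]^2,
\]
and that $\|Y_{i,p}\|_\infty\le cD^{-2}$ for all $i\ge0$ and all $p$. Then there is a weight $W$ of size $CdD$, in the same variables, such that
\[
\E\, W\sum_{i=1}^I\big(Y_i-\E (Y_0Y_i)\big)^{2m}\le(C\eta)^{2m},\qquad m=\lceil\log 3I\rceil .
\]
\end{lemma}

\begin{proof}
Put $y_i=\E(Y_0Y_i)$, $V_i=Y_i-y_i$ and
\[
F(v)=\Big(\frac{\sin(v/\eta)}{v/\eta}\Big)^{m+1},\qquad R_0=e^{Y_0/2}\prod_{i=1}^IF(V_i).
\]
Both $F$ and $F^2$ are Fourier transforms of probability measures on $[-4m/\eta,4m/\eta]$. If all $\xi_i$ lie in this interval, then $Z=\sum_{i\ge1}\xi_iY_i$ satisfies $[Z]^2\ll D$ and $\|Z_p\|_\infty\ll c/D$. Expanding the logarithm of the factor at each prime to second order, we get
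\[
\varphi(\xi):=\E e^{Y_0+i\xi\cdot V}=\exp\big(\tfrac12\E Y_0^2-\tfrac12\E Z^2+O(c)\big).
\]
For small $c$ it follows that $|\varphi|\le2\Re\varphi$ and $\Re\varphi\ge e^{-O(D)}$. Integrating over $\xi$ gives $S:=\E R_0^2\ge e^{-O(D)}$.

Next we use Wiener's positivity argument. Replacing one factor $F(V_i)^2$ of $R_0^2$ by a translate $F(V_i-b)^2$ multiplies $\varphi$ by a unimodular function. So the new expectation is at most $2S$. Since $F^2\gg1$ on $[-\eta/m,\eta/m]$,
\[
v^{2m}F(v)^2\le\eta^{2m}\min(1,\eta^2/v^2)\ll\eta^{2m}\sum_{l\in\mathbb Z}\frac{F(v-l\eta/m)^2}{1+(l/m)^2}.
\]
Consequently $\E R_0^2V_i^{2m}\ll m\eta^{2m}S$.

The function $R_0$ is an average over $\xi$ of $e^{Y_0/2+iZ}e^{-i\xi\cdot y}$. Let $R$ be the polynomial obtained by keeping the first $L=\lceil C_1D\rceil$ terms of the series for the first exponential. The remainder of that series is at most $|Y_0/2+iZ|^Le^{|Y_0|/2}/L!$. Note that $m\log(\sqrt D/\eta)\ll D$. So, for a large absolute constant $C_1$, \eqref{eq:hoeff} gives
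\[
\|R-R_0\|_4\le\frac{O(\sqrt{DL})^Le^{O(D)}}{L!}\le e^{-L}\le\tfrac12S^{1/2}\big(\eta/\sqrt D\big)^m .
\]
Also $\|V_i\|_{4m}\ll\sqrt m+|y_i|\ll\sqrt D$. Therefore
\[
\|R\|_2\ge\tfrac12S^{1/2},\qquad\|R\|_4\le e^{O(D)},\qquad\|RV_i^m\|_2\le O(\eta)^mS^{1/2}.
\]
As $I\le e^m$, the weight $W=|R|^2/\|R\|_2^2$ has the required properties.
\end{proof}

Fix a smooth $\phi\ge0$ supported in $[1,2]$ with integral $1$. We substitute $X_p=p^{-i\tau}$ and write $\E_T$ for integration against $T^{-1}\phi(\tau/T)\,d\tau$. The coefficients of a polynomial $\Phi\ge0$ are at most $\E\Phi$ in modulus. Hence integration by parts gives
\begin{equation}\label{eq:transfer}
\E_T\Phi=(1+O(1/T))\,\E\Phi\qquad\text{if $\Phi\ge0$ has height at most $T^{1/2}$.}
\end{equation}

\section{Approximation by the Euler product}

For $j\ge0$ put $u_j=2^j$ and $\cP_j=\{p:u_j/2<\log p\le u_j\}$. Fix a sufficiently small $c_0>0$, and let $J$ be the largest index with $u_J\le c_0\log T$. Put $P=e^{u_J}$ and $\zeta_P(s)=\prod_{p\le P}(1-p^{-s})^{-1}$.

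For $0\le j\le J$ let $W_j$ be a weight of size $D_j$ in the variables $X_p$, $p\in\cP_j$. Assume that
\begin{equation}\label{eq:theta}
\sum_{j\le J}\theta_j\le4,\qquad\text{where }\theta_j=(D_ju_j/u_J)^{1/2}.
\end{equation}
Then $W=\prod_jW_j$ has mean $1$ and height at most $P^{16}$. We write $\mathbb P_W$ and $\E_W$ for probability and expectation with respect to the normalized measure $W\phi(\tau/T)\,d\tau$.

\begin{prop}\label{prop:euler}
Let $B>\frac12$, let $a$ be one of the $a_k$, and let $E\subset Q\cap\{x\ge\delta\}$ have width at most $N$. If \eqref{eq:theta} holds and $T$ is large, then
\[
\mathbb P_W\Big(\sup_{s\in E}\Big|\frac{\zeta}{\zeta_P}(s+ia\tau)-1\Big|>2P^{-\delta/4}\Big)\ll\frac N{\delta\log T}.
\]
\end{prop}

\begin{proof}
Let $|t|\le T/2$. Put $v=t+a\tau$, so that $|v|\asymp T$, and put $U_p=X_p^ap^{-it}$. The exponents in $P^{O(1)}$ below do not depend on $c_0$.

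\emph{Step 1.} Let $\Phi\ge0$ be a polynomial in the $X_p$, $p\le P$, whose height and mean are at most $P^{O(1)}$. We claim that
\begin{equation}\label{eq:twist}
\E_T\Phi|\zeta(\tfrac12+iv)|^2\ll1+\log T\max_{|w|=1/\log T}\E\,\Phi|\Pi(w)|,
\end{equation}
where
\[
\Pi(w)=\prod_{p\le P}\frac{1-p^{-1-2w}}{(1-U_pp^{-1/2-w})(1-\overline{U_p}p^{-1/2-w})}=\prod_{p\le P}\sum_{m\in\mathbb Z}U_p^mp^{-|m|(1/2+w)}.
\]
We use the approximate functional equation (see \cite{LR} or \cite[Lemma 1]{BCR})
\[
|\zeta(\tfrac12+iv)|^2=2\sum_{l,m\ge1}\frac{(m/l)^{iv}}{\sqrt{lm}}\,V\Big(\frac{2\pi lm}{|v|}\Big)+O(T^{-1/3}),
\]
in which $V(y)=\frac1{2\pi i}\int_{(1)}y^{-w}e^{w^2}\frac{dw}w$. A monomial of $\Phi$ equals $\rho^{-i\tau}$ with $\rho$ rational. Its product with the term $(l,m)$ has frequency $\log((m/l)^a/\rho)$ in $\tau$.

Put $\kappa=1/(20|a|)$. Terms with $lm>T^{1+\kappa}$, or with frequency of modulus above $T^{\kappa-1}$, are negligible. For a remaining term of non-zero frequency, write $m/l=m_0/l_0$ in lowest terms. The frequency has modulus at least $(l_0m_0)^{-|a|}P^{-O(1)}$, so $l_0m_0\ge T^{10\kappa}$. For fixed $\rho$, the numbers $\log(m_0/l_0)$ lie in an interval of length $2T^{\kappa-1}$ and are $\gg T^{-1-\kappa}$ apart. So there are $O(T^{2\kappa})$ such fractions, each of total weight $O(T^{-5\kappa}\log T)$. Their contribution, summed over $\rho$, is at most $P^{O(1)}T^{-2\kappa}\ll1$.

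The terms of frequency zero give
\[
\frac1{\pi i}\int_{(1)}\zeta(1+2w)\,\E\big(\Phi\Pi(w)\big)\,\E_T\Big(\frac{|v|}{2\pi}\Big)^we^{w^2}\frac{dw}w .
\]
For $\Re w\ge-\frac14$ the Fourier coefficients of $\Pi(w)$ are bounded by $1$, so $|\E(\Phi\Pi(w))|\le P^{O(1)}$. Move the contour to $\Re w=-\frac14$, and estimate the residue by an integral over $|w|=1/\log T$. This proves \eqref{eq:twist}.

\emph{Step 2.} We show that
\begin{equation}\label{eq:Psi}
\E_W\Psi(t)\ll1,\qquad\text{where }\Psi(t)=\log\Big(1+\Big|\frac\zeta{\zeta_P}(\tfrac12+it+ia\tau)\Big|\Big).
\end{equation}
Put $Z_j=2\Re\sum_{p\in\cP_j}(U_pp^{-1/2}+U_p^2/(2p))$. Then $[Z_j]\le C_2$ for an absolute constant $C_2\ge1$, and $\log|\zeta_P(\frac12+iv)|^2=\sum_jZ_j+O(1)$. Let $L_j=\lceil8C_2^2D_j/\theta_j\rceil$, so that $D_j/L_j\le\theta_j$ and $L_ju_j\ll\theta_ju_J$. The positive polynomial
\[
\Phi_j=\Big(1-\frac{Z_j}{L_j}+\frac{Z_j^2}{2L_j^2}\Big)^{L_j}
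\]
satisfies
\begin{equation}\label{eq:moll}
-O(Z_j^2/L_j)\le Z_j+\log\Phi_j\le Z_j^2/(2L_j).
\end{equation}
Apply \eqref{eq:holder} with $q=L_j/(4C_2^2)\ge2$, then the Cauchy--Schwarz inequality and \eqref{eq:hoeff}. For every real form $\Delta$ this gives
\begin{equation}\label{eq:block}
\E W_j\Phi_je^{Z_j+\Delta}\le\exp\big(O(\theta_j+L_j[\Delta]^2)\big).
\end{equation}
The polynomial $\Phi=W\prod_j\Phi_j$ has height at most $P^{O(1)}$. By \eqref{eq:block} with $\Delta=-Z_j$, its mean is also at most $P^{O(1)}$. For $|w|=1/\log T$ we have
\[
\log|\Pi(w)|=\sum_j(Z_j+\Delta_j)-\log\log P+O(1),\qquad\Delta_j=\sum_{p\in\cP_j}\frac{2\Re U_p}{\sqrt p}\Re(p^{-w}-1).
\]
Here $[\Delta_j]\ll u_j/u_J$, so $L_j[\Delta_j]^2\ll\theta_j$. By independence and \eqref{eq:block}, $\E\Phi|\Pi(w)|\ll1/\log P$. Thus the left side of \eqref{eq:twist} is $O(1)$. Finally, \eqref{eq:moll} gives
\[
\Psi(t)\ll1+|\zeta(\tfrac12+iv)|^2\prod_j\Phi_j+\sum_jZ_j^2/L_j,
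\]
and $\E_WZ_j^2/L_j\ll\theta_j$ by \eqref{eq:transfer} and \eqref{eq:holder}. This proves \eqref{eq:Psi}.

\emph{Step 3.} The function
\[
P^{s-1/2}\,\frac{s-1}s\Big(\frac{\zeta}{\zeta_P}(s)-1\Big)
\]
is analytic and $O_P(|s|)$ in $\sigma\ge\frac12$, because the last factor is $O(P^{2-\sigma})$ for $\sigma\ge2$. So the logarithm of its modulus is at most the Poisson integral of its boundary values. For $s\in E$ this gives
\[
\Big|\frac\zeta{\zeta_P}(s+ia\tau)-1\Big|\le2P^{-x}e^{\mathcal U(s)},\qquad\mathcal U(s)=\frac1\pi\int_{\mathbb R}\frac{x\,\Psi(t')\,dt'}{x^2+(t-t')^2}.
\]
Use \eqref{eq:Psi} for $|t'|\le T/2$, and the trivial bound $\Psi(t')\ll P+\log|t'|$ otherwise. We get $\E_W\mathcal U(s)\ll1$ for bounded $s$. Now take a Whitney square of side $r$ that meets $E$. By Harnack's inequality, the probability that $\mathcal U$ exceeds $\frac12r\log P$ somewhere on it is $O(1/(r\log P))$. There are at most $N$ such squares for each $r$, and $r>\delta/2$. Summing over them completes the proof.
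\end{proof}

\section{Proof of Theorem \ref{th:main}}

Let $\eps$ be small and $E$ non-empty. Replacing $N$ by the least admissible value, we may assume $N\ll1/\delta$. Let $j_2$ be the least index with $u_{j_2}\ge8\delta^{-1}\log(2N/\eps)$. For $1\le j\le j_2$ put $l_j=j_2-j+1$ and
\[
\eps_j=\frac{\eps}{\min(j,l_j)^2},\qquad N_j=\min(u_j,Nl_j),\qquad\lambda_j=8\log\frac{2N_j}{\eps_j},\qquad D_j^*=\frac{N_j\lambda_j^5}{\eps_j^2}.
\]
Then $\sum\eps_j\ll\eps$, $D^*_j\asymp D^*_{j+1}$, and
\begin{equation}\label{eq:D}
D_j^*\ll_\eps u_j^2,\qquad D_j^*\ll_\eps N(\log2N)^5l_j^6 .
\end{equation}

Divide the half-plane $x\ge0$ into a grid of squares of side $1/u_j$, and call those meeting $E$ the \emph{$j$-cells}. For $j\le j_2$ and $\lambda\ge1$,
\begin{equation}\label{eq:cells}
\#\{j\text{-cells meeting }x\le\lambda/u_j\}\ll N_j\lambda^2 .
\end{equation}
Indeed, the bound $O(u_j\lambda)$ is trivial. Moreover, a Whitney square of side $r$ meets $O(1+r^2u_j^2)$ cells, and only $O(l_j)$ sides $r\le1/u_j$ occur. For $j>j_2$ the same argument gives the bound $O(N\lambda^2)$.

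We call a sequence $(\beta_p)$ \emph{admissible} if
\[
|\beta_p|\le p^{-1/4},\qquad\sum_{p\in\cP_j}|\beta_p|^2\ll D_j^*\quad(1\le j\le j_2),\qquad\beta_p=0\quad(\log p>u_{j_2}).
\]

\begin{lemma}\label{lem:bloch}
Let $B<1$. There is a family $\mathcal F$ of functions analytic near $Q$, totally bounded on $Q$ and depending only on $B,H,M,\eps$, with the following property. For each $g\in\mathcal B(M)$ there are $h\in\mathcal F$ and an admissible $(\beta_p)$ such that $g(s)=h(s)+\sum_p\beta_pp^{-s}+O(\eps)$ on $E$.
\end{lemma}

\begin{proof}
We use the variable $z=x+it$. Replace $g(z)$ by $g(z+\delta')$, where $\delta'=\min(\eps\delta,(1-B)/2)$. This changes $g$ by $O(\eps)$ on $E$. Now $g$ is analytic for $0\le x<B/2$, $|t|<H+1$, with $g'\ll1/x$ and $g\ll\log(2/x)$.

Fix a smooth $\psi$, compactly supported in $\{x<B/2,\ |t|<H+1\}$ and equal to $1$ near $Q$. Put $b(t)=(\psi g)(it)$ and $\tilde b(u)=\frac1{2\pi}\int b(t)e^{iut}dt$. On $E$, the Cauchy--Pompeiu formula gives
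\[
g(z)=\int_0^\infty\tilde b(u)e^{-uz}du+\frac1\pi\iint_{\Re w>0}\frac{g(w)\,\bar\partial\psi(w)}{z-w}\,dA(w).
\]
By Green's formula, $|\tilde b(u)|=\frac1\pi\big|\iint_{\Re w>0}g\,\bar\partial\psi\,e^{uw}dA\big|\ll e^u$ for $u\ge0$. Choose a smooth $\varrho$ supported in $[\frac12,2]$ with $\sum_{j\in\mathbb Z}\varrho(u/2^j)=1$ for $u>0$, and put
\[
g^j(z)=\int\varrho(u/u_j)\tilde b(u)e^{-uz}du .
\]
Fix a large $j_0=j_0(\eps)$. Then $g=h+\sum_{j\ge j_0}g^j$ on $E$, where $h$ is analytic and $O_{j_0}(1)$ on a fixed neighbourhood of $Q$. We take for $\mathcal F$ the family of all analytic functions obeying this bound there.

We claim that
\begin{equation}\label{eq:LP}
g^j(it)\ll(1+|t|)^{-3}.
\end{equation}
With $r=1/u_j$ we have
\[
g(it)=g(r+it)-rg'(r+it)-i\frac d{dt}\int_0^rxg'(x+it)\,dx .
\]
Hence $b=b_1+b_2+b_3'$, where $b_1'\ll u_j$, $b_2\ll1$, $b_3\ll1/u_j$, and all three functions are supported in $|t|\le H+1$. Now $g^j(it)$ is the convolution of $b$ with $u_j\mathsf k(u_jt)$, for a fixed Schwartz function $\mathsf k$ of integral zero. This gives \eqref{eq:LP}. The maximum principle then gives $g^j(z)\ll e^{-u_jx/2}$. So the terms with $j\ge j_2-1$ contribute $O(\eps)$ on $E$.

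For $j_0\le j\le j_2-2$ we localize $g^j$. Let $\Omega_j$ be the set of real numbers within $2\lambda_j/(\eps_ju_j)$ of the ordinate of a point of $E\cap\{x\le\lambda_j/u_j\}$. By \eqref{eq:cells}, $u_j\meas\Omega_j\ll D_j^*$. Fix a Schwartz function $\mathsf k^*$ of integral $1$ with spectrum in $[-\frac14,\frac14]$, and let $\Theta_j$ be the convolution of $1_{\Omega_j}$ with $u_j\mathsf k^*(u_jt)$. Then $\Theta_j(t)g^j(it)=\int q_j(u)e^{-iut}du$, where $q_j$ is supported in $[u_j/4,3u_j]$. By \eqref{eq:LP} and Plancherel's theorem,
\[
q_j\ll1,\qquad q_j'\ll1,\qquad u_j\int|q_j|^2\ll D_j^* .
\]

The difference $g^j(z)-\int q_j(u)e^{-uz}du$ is $O(e^{-u_jx/4})$, hence $O(\eps_j)$ for $x>\lambda_j/u_j$. It is also the Poisson integral of the bounded function $(1-\Theta_j(t))g^j(it)$. That function is $O(\eps_j)$ within $\lambda_j/(\eps_ju_j)$ of the ordinates used to define $\Omega_j$. So the difference is $O(\eps_j)$ on all of $E$.

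Put $\beta_p=p^{-1/2}\log p\sum_jq_j(\log p)$. By the prime number theorem, $\sum_{p\le e^u}p^{-1}\log p=u+\text{const}+O(u^{-3})$. Partial summation gives, on $Q$,
\[
\sum_p\frac{\log p}{p}q_j(\log p)p^{-z}=\int q_j(u)e^{-uz}du+O(u_j^{-2}),
\]
and likewise $\sum_pp^{-1}(\log p)^2|q_j(\log p)|^2\ll D_j^*$. If $j_0$ is large, the errors sum to $O(\eps)$ and $(\beta_p)$ is admissible.
\end{proof}

\begin{prop}\label{prop:main}
Let $B>\frac12$, let $j_1$ be sufficiently large in terms of $\eps$, and put $y=e^{u_{j_1}}$. There is $A$ with the following property. Suppose that $\delta\le1/u_{j_1}$ and that \eqref{eq:budget} holds. Let $|\omega_p|=1$ for $p\le y$, let $(\beta_{k,p})_p$ be admissible for each $k$, and put
\[
F_k(s)=\prod_{p\le y}(1-\omega_p^{a_k}p^{-s})^{-1}\exp\Big(\sum_{p>y}\beta_{k,p}p^{-s}\Big).
\]
Then $\zeta(s+ia_k\tau)=(1+O(\eps))F_k(s)$ for all $k$ and all $s\in E$, on a set of $\tau\in[T,2T]$ of measure at least $T\exp(-AN(\log(2/\delta))^{12})$.
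\end{prop}

\begin{proof}
We construct a weight $W_j$ for each $\cP_j$.

\emph{The range $j\le j_1$.} Let $W_j$ be the product of the Fej\'er kernels of order $R=\lceil y^2/\eps^2\rceil$ in the variables $\overline{\omega_p}X_p$, $p\in\cP_j$. Its size is $O_{y,\eps}(1)$, and
\begin{equation}\label{eq:small}
\E W_j|X_p-\omega_p|^2=2/R .
\end{equation}

\emph{The range $j_1<j\le j_2$.} Write $u=u_j$, and let $s_i=\frac12+x_i+it_i$ run over the centres of the $j$-cells. For an entire function $S$ put $c_{i,\nu}(S)=(2/u)^\nu S^{(\nu)}(s_i)/\nu!$. Taylor's formula gives
\begin{equation}\label{eq:sup}
\sup_E|S|\le2\sup_{i,\nu}|c_{i,\nu}(S)| .
\end{equation}
Let $S(s)=\sum_{p\in\cP_j}\gamma_pp^{-s}$ and $x\ge-3/u$. Gallagher's lemma and Chebyshev's bound give
\[
\int_{|t|\le H+4}|S(s)|^2dt\ll\sum_{m\in\mathbb Z}\Big(\sum_{m<\log p\le m+1}|\gamma_p|p^{-\sigma}\Big)^2\ll\frac{e^{-ux}}u\sum_p|\gamma_p|^2 .
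\]
The discs $|s-s_i|\le3/u$ have bounded overlap. Parseval's identity on these discs therefore yields
\begin{equation}\label{eq:gram}
\sum_{i,\nu}|c_{i,\nu}(S)|^2\ll u^2\iint_{x\ge-3/u,\ |t|\le H+4}|S|^2\,dx\,dt\ll\sum_p|\gamma_p|^2 .
\end{equation}

Consider the forms $Z_{i,\nu,k}=c_{i,\nu}\big(\sum_{p\in\cP_j}X_p^{a_k}p^{-s}\big)$. They satisfy $[Z_{i,\nu,k}]^2\ll e^{-ux_i-\nu}$. Call such a form \emph{principal} if $ux_i+\nu\le\lambda_j$. By \eqref{eq:cells} there are $O(N_j\lambda_j^3)$ principal forms, and the sum of $[Z]^2$ over the others is $O(N_j\lambda_j^3e^{-\lambda_j})$.

Let $Y_1,\dots,Y_I$ be the real and imaginary parts of the principal forms, divided by a large constant. (If there are none, take $I=1$ and $Y_1=0$.) The dual of \eqref{eq:gram} gives the first hypothesis of Lemma \ref{lem:loc}. Put
\[
Y_0=2\Re\sum_k\sum_{p\in\cP_j}\overline{\beta_{k,p}}X_p^{a_k}.
\]
Then $[Y_0]^2\ll D_j^*$. Since the $|a_k|$ are distinct, $\E(Y_0X_p^{a_k})=\beta_{k,p}$. Hence
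\[
Z_{i,\nu,k}-\E(Y_0Z_{i,\nu,k})=c_{i,\nu}(S_{j,k}),\qquad S_{j,k}(s):=\sum_{p\in\cP_j}(X_p^{a_k}-\beta_{k,p})p^{-s}.
\]
Every summand of $Y_0,\dots,Y_I$ is $O(e^{-u/8})$. By \eqref{eq:D}, if $j_1$ is large, then Lemma \ref{lem:loc} applies with $\eta=\eps_j$ and $D\asymp D_j^*$. It gives a weight $W_j$ of size $O(D_j^*)$ and an integer $m\ll\lambda_j$ such that
\begin{equation}\label{eq:princ}
\E W_j\sum_{\text{principal}}|c_{i,\nu}(S_{j,k})|^{2m}\le O(\eps_j)^{2m}.
\end{equation}
For the other forms we use \eqref{eq:holder} and $|\E(Y_0Z)|\le[Y_0][Z]$:
\begin{equation}\label{eq:rest}
\E W_j\sum_{\text{others}}|c_{i,\nu}(S_{j,k})|^2\ll D_j^*N_j\lambda_j^3e^{-\lambda_j}\ll\eps_j^2 .
\end{equation}

\emph{The range $j_2<j\le J$.} Take $W_j=1$, which has size $1$. Here $\beta_{k,p}=0$, and every cell has $u_jx_i\ge u_j\delta-1$. With the same notation,
\begin{equation}\label{eq:large}
\E\sum_{i,\nu}|c_{i,\nu}(S_{j,k})|^2\ll Ne^{-u_j\delta/2}.
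\end{equation}

We now check \eqref{eq:theta}. By \eqref{eq:D} and \eqref{eq:budget}, the sizes $D_j$ of our weights satisfy
\[
\sum_{j\le j_2}(D_ju_j)^{1/2}\ll_{y,\eps}\big(N(\log2N)^6/\delta\big)^{1/2}\le(A^{-1}\log T)^{1/2}.
\]
So, for large $A$, we have $j_2<J$ and $\sum_{j\le j_2}\theta_j\le\frac12$. The other $\theta_j$ sum to less than $(1-2^{-1/2})^{-1}<\frac72$.

The polynomials in \eqref{eq:small} and \eqref{eq:princ}--\eqref{eq:large}, multiplied by the remaining weights, have height at most $P^{O(1)}$. By independence and \eqref{eq:transfer}, these estimates hold for $\E_W$, up to a factor $2$. Hence \eqref{eq:sup} and Jensen's inequality give
\[
\E_W\sum_{j_1<j\le J}\sup_E|S_{j,k}|\ll\sum_{j\le j_2}\eps_j+\sqrt N\sum_{j>j_2}e^{-u_j\delta/4}\ll\eps,
\]
and also $\E_W\sum_{p\le y}|X_p-\omega_p|\ll\eps$.

For the squares of primes, use the mean value inequality on discs of radius $\frac18$, together with \eqref{eq:holder} and \eqref{eq:D}. For $j>j_1$ this gives
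\[
\E_W\sup_Q\Big|\sum_{p\in\cP_j}X_p^{2a_k}p^{-2s}\Big|^2\ll_\eps u_j^2\sum_{p\in\cP_j}p^{-3/2}\ll u_j^2e^{-u_j/4}.
\]
The square roots of these bounds sum to at most $\eps$ if $j_1$ is large. Higher powers of the primes $p>y$ contribute $O(y^{-1/2})$ to $\log\zeta_P$.

It follows that, with $\mathbb P_W$-probability at least $\frac34$, we have $\zeta_P(s+ia_k\tau)=(1+O(\eps))F_k(s)$ on $E$ for all $k$. By Proposition \ref{prop:euler} and \eqref{eq:budget} with $A$ large, the same holds for $\zeta$ on a set $\mathcal G\subset[T,2T]$ of probability at least $\frac12$. The Cauchy--Schwarz inequality and \eqref{eq:transfer} give $\meas\mathcal G\gg T/\E W^2$. Finally,
\[
\log\E W^2\le\sum_{j\le j_2}D_j\ll_{y,\eps}N(\log2N)^5j_2^7\ll_\eps N(\log(2/\delta))^{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\mathcal F$ from Lemma \ref{lem:bloch}. Choose $j_1$ so large that Proposition \ref{prop:main} applies, and that Lemma \ref{lem:dense}(i) applies to $\mathcal F^n$ with $\sigma_0=\frac12$ and $y=e^{u_{j_1}}$. These choices do not depend on $E$, $\delta$, $N$ or the $g_k$. Replacing $\delta$ by $\min(\delta,1/u_{j_1})$ only affects the value of $A$.

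Write $g_k=h_k+\sum_p\beta_{k,p}p^{-s}+O(\eps)$ on $E$ by Lemma \ref{lem:bloch}, and choose the $\omega_p$ by Lemma \ref{lem:dense}(i). Then $F_k=\exp(g_k+O(\eps))$ on $E$. Proposition \ref{prop:main} gives the theorem with $O(\eps)$ in place of $\eps$, which suffices.
\end{proof}

\section{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{cor}]
By Mergelyan's theorem, $f_k$ is a uniform limit on $K$ of polynomials, which we may take without zeros on $K$. Such a polynomial has an analytic logarithm near $K$, since the complement of $K$ is connected. So we may assume that $f_k=e^{g_k}$ with $g_k$ a polynomial. In the three cases, $K\cap\{x\ge\delta\}$ has width $O(1/\delta)$, $O(\delta^{-1/2})$ and $O_K(1)$, respectively. Hence the stated values of $\delta$ satisfy \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Sufficiency follows from Corollary \ref{cor}(c). Conversely, suppose that $\delta(T)\log T$ is bounded along a sequence $T\to\infty$ and that the approximation property holds for $f_k=1$. Then there are $A>0$ and a sequence of $\tau\to\infty$ along which $|\zeta(\frac12+v/\log\tau+i\tau)|\to1$ for $A\le v\le A+1$.

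By the Riemann Hypothesis, the non-trivial zeros are $\frac12+i\gamma$ with $\gamma$ real. Put $y_\gamma=(\gamma-\tau)\log\tau$. The Hadamard product and Stirling's formula give
\[
\sum_\gamma\log\frac{v^2+y_\gamma^2}{A^2+y_\gamma^2}\longrightarrow v-A\qquad(A\le v\le A+1).
\]
Taking $v=A+1$, we see that the measures with masses $(A^2+y_\gamma^2)^{-1}$ at the points $y_\gamma$ are bounded. In particular, each bounded interval contains boundedly many $y_\gamma$. Pass to a weak limit on $\mathbb R\cup\{\infty\}$. We obtain $c\ge0$ and a multiset $\mathcal Y\subset\mathbb R$ with $\sum_{y\in\mathcal Y}(1+y^2)^{-1}<\infty$ such that
\[
c(v^2-A^2)+\sum_{y\in\mathcal Y}\log\frac{v^2+y^2}{A^2+y^2}=v-A .
\]
Differentiating, we find that $2cv+\sum_{y\in\mathcal Y}2v/(v^2+y^2)=1$ on an interval. The left side is an odd meromorphic function on $\mathbb C$, so this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:helson}]
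Let $f$ be a zero-free continuation of $\zeta_\chi$, and take $n=a_1=1$. A given compact set lies in a rectangle $E=Q\cap\{\sigma\ge\sigma_0\}$ with $\frac12<\sigma_0<1<B$. Apply Lemma \ref{lem:dense}(ii) to $h=\log f$. Then apply Proposition \ref{prop:main} with $\beta_{1,p}=0$ and a fixed small $\delta$. For all large $T$, we get $\zeta(s+i\tau)=(1+O(\eps))f(s)$ on $E$ for a fixed positive proportion of $\tau\in[T,2T]$. Exhausting the half-plane by such rectangles gives the sequence $\tau_m$.

Conversely, let $\zeta(s+i\tau_m)\to f(s)$ locally uniformly. Along a subsequence, $p^{-i\tau_m}$ converges to some $\chi(p)$ for every $p$. Hence $f=\zeta_\chi$ in $\sigma>1$, and in particular $f\not\equiv0$. By the Riemann Hypothesis and Hurwitz's theorem, $f$ has no zeros.
\end{proof}

\end{document}
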